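\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\quot}{\overline}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Cayley graphs on nilpotent groups]{A short proof that Cayley graphs
on nilpotent groups with cyclic commutator subgroup are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghaderpour and Morris proved that connected Cayley graphs on finite nilpotent
groups with cyclic commutator subgroup are hamiltonian. We give a short,
self-contained proof, by factoring out the normal closure of a single
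generator and using induction on the order of the group.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing conjecture asserts that all finite, connected Cayley graphs
are hamiltonian; see the surveys \cite{CurranGallian, WitteGallian}. Building
on work of Maru\v si\v c \cite{Marusic} and Durnberger \cite{Durnberger},
Keating and Witte \cite{KeatingWitte} verified it for the groups whose
commutator subgroup is a cyclic $p$-group. For nilpotent groups, the
restriction to a single prime can be dropped:

\begin{thm}[Ghaderpour-Morris \cite{GM}] \label{MainThm}
If $S$ generates a nontrivial, finite, nilpotent group~$G$ whose commutator
subgroup is cyclic, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{thm}

(As usual in this subject, $K_2$ counts as hamiltonian.)

The proof in \cite{GM}, which is the only one we know of, works in the
abelianization of~$G$ and adds the generators one at a time. It uses three
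strengthened forms of the induction hypothesis, several families of cycles for
the base case of two generators, and a parity analysis for the third
generator. For $3$-groups, it appeals to Witte's theorem on groups of
prime-power order \cite{Witte-pgrp}.

We use a different quotient. Fix one generator~$a$, and factor out only the
subgroup $N = [a,G]$, which is just enough to make $a$ central. By induction,
there is a hamiltonian cycle modulo $\langle a \rangle N$. It arranges $G/N$
into a rectangular grid, and commutation with~$a$ controls the way that cycles
in this grid lift to~$G$. \emph{Any} hamiltonian cycle modulo
$\langle a \rangle N$ will do, so the induction hypothesis is simply the
theorem itself, and the number of generators plays no role. One construction
handles the groups of even order, and a second handles those of odd order,
except that order~$27$ needs a brief direct argument.

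\begin{rem}
The following earlier work is closely related to our proof:
\begin{enumerate}
\item The strategy of modifying a cycle in a quotient until its voltage is a
generator comes from Maru\v si\v c \cite{Marusic}. It is also the basis of
\cite{KeatingWitte} and~\cite{GM}.

\item When $\langle a \rangle$ is itself normal, hamiltonicity is known to
pass from $G/\langle a \rangle$ to~$G$ if $a$ is central
\cite[Lem.~2.27]{KMMMS}, or if $\langle a \rangle$ has odd index (Alspach
\cite[Thm.~3.7]{Alspach}). Our induction step is an analogue for the normal
closure of~$\langle a \rangle$.

\item Section~\ref{EvenSect} uses the standard ``connected sum'' of cycles,
whose voltage is computed in \cite[\S5]{GM}. Families of cycles whose voltages
differ by squares of commutators, as in Section~\ref{OddSect}, occur in
\cite{KeatingWitte} and \cite[\S4]{GM}.

\item The last paragraph of Section~\ref{27Sect} is a small instance of
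Witte's method for $p$-groups \cite{Witte-pgrp} (see also \cite{Morris}).
\end{enumerate}
Everything we need from these papers is proved below.
\end{rem}

\section{Notation, assumptions, and outline of the proof} \label{NotationSect}

\begin{notation}
Let $S$ be a generating set of a finite group~$G$.
\begin{itemize}
\item $\Cay(G;S)$ is the graph on~$G$ in which $g$ is adjacent to~$gs$ for
all $s \in S^{\pm1} = S \cup S^{-1}$.
\item $G'$ is the commutator subgroup, $\Phi(G)$ is the Frattini subgroup, and
$[x,y] = x^{-1}y^{-1}xy$.
\item A walk is specified by the sequence $(t_1,\ldots,t_r)$ of its edge
labels $t_i \in S^{\pm1}$, and may be started at any vertex. An entry~$t^j$
stands for $|j|$ copies of~$t$ or~$t^{-1}$, according to the sign of~$j$.
\end{itemize}
\end{notation}

\begin{defn}
Let $H$ be a normal subgroup of~$G$. A sequence $(t_1,\ldots,t_r)$
in~$S^{\pm1}$ is a \emph{hamiltonian cycle} in $\Cay(G/H;S)$ if the products
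$t_1 \cdots t_i$, for $0 \le i < r$, represent each coset of~$H$ exactly once,
and $t_1 \cdots t_r \in H$. The \emph{voltage} of this (or any other) closed
walk in $\Cay(G/H;S)$ is the element $t_1 \cdots t_r$ of~$H$.
\end{defn}

Cycles will be lifted by means of a familiar lemma, in which the subgroup need
not be normal.

\begin{lem}[Factor Group Lemma {\cite[\S2.2]{WitteGallian}, \cite[\S2.3]{KMMMS}}]
\label{FGL}
Let $t_1,\ldots,t_r \in S^{\pm1}$, $v = t_1 \cdots t_r$, and
$K = \langle v \rangle$. If the products $t_1 \cdots t_i$, for $0 \le i < r$,
represent each right coset of~$K$ exactly once, then $\Cay(G;S)$ has a
hamiltonian cycle.
\end{lem}

\begin{proof}
Repeat the sequence $|K|$ times. This closed walk visits the elements
$v^j t_1 \cdots t_i$, for $0 \le j < |K|$ and $0 \le i < r$, which list~$G$
without repetition.
\end{proof}

The following notation is in force for the rest of the paper.

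\begin{notation} \label{Setup} \
\begin{itemize}
\item $G = \langle S \rangle$ is a finite, nilpotent group, and $G'$ is cyclic.
\item $a$ is an element of~$S$.
\item $N = \langle\, [a,g] \mid g \in G \,\rangle$. As a subgroup of the
cyclic, normal subgroup~$G'$, it is cyclic and normal.
\item $\quot{G} = G/N$, and $\quot{g} = gN$. Note that $\quot{a}$ is central
in~$\quot{G}$.
\item $L = \langle a \rangle N$, which is therefore normal in~$G$.
\item $n = |\quot{a}|$ and $m = |G:L|$.
\end{itemize}
In Sections \ref{PrelimSect}--\ref{OddSect}, we also assume $m \ge 2$, and that
\begin{itemize}
\item $(s_1,\ldots,s_m)$ is a hamiltonian cycle in $\Cay(G/L;S)$, with partial
products $g_i = s_1 \cdots s_i$. Thus $g_0 = e$ and $g_m \in L$.
\end{itemize}
\end{notation}

Each element of~$\quot{G}$ is then uniquely of the form $\quot{g_i a^j}$, with
$0 \le i < m$ and $0 \le j < n$. We say that it lies in \emph{row}~$i$ and
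\emph{column}~$j$. Since $\quot{a}$ is central, an edge labelled~$s_i$ joins
row $i-1$ to row~$i$ in every column, for $1 \le i < m$.

The argument has three parts:
\begin{enumerate} \renewcommand{\theenumi}{\Roman{enumi}}
\item If $n$ is even, we pair up the columns into cycles and glue these
together (Proposition~\ref{Even}).
\item If $m$ and~$n$ are odd, we travel twice through the rows, covering
complementary arcs of each row on the two passes (Proposition~\ref{Odd}).
\item There is not enough room to adjust the voltage when $m = n = 3$, so we
treat this case directly (Proposition~\ref{Order27}).
\end{enumerate}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{MainThm}}]
We use induction on~$|G|$. Let $p$ be the smallest prime factor of~$|G|$.
Since $G$ is nilpotent, it has a normal subgroup of index~$p$. Choose
$a \in S$ outside this subgroup. The subgroup contains~$G'$, and hence~$N$, so
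$p$ divides~$n$.

If $L = G$, then $G = \langle a \rangle$, because
$N \subseteq G' \subseteq \Phi(G)$, and the conclusion is obvious. Otherwise,
we have $1 < |G/L| < |G|$, so the induction hypothesis supplies the cycle
$(s_1,\ldots,s_m)$ of Notation~\ref{Setup}.

Proposition~\ref{Order27} applies if $m = n = 3$ and $N$ is a nontrivial
$3$-group, so assume this is not the case. By Lemma~\ref{FGL}, it suffices to
find a hamiltonian cycle in $\Cay(\quot{G};S)$ whose voltage generates~$N$.
For this purpose, we may pass to $G/\Phi(N)$ (see Lemma~\ref{SquareFree}).
Then $|N|$ is square-free, and we do not have $m = n = |N| = 3$. If $p = 2$,
then Proposition~\ref{Even} provides the cycle. If $p > 2$, then $m$ and~$n$
are odd and at least~$3$, so Proposition~\ref{Odd} provides it.
\end{proof}

\section{Preliminaries} \label{PrelimSect}

\subsection{Facts from group theory}

We use three textbook properties of a finite, nilpotent group~$G$ (see
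\cite{Hall}). It has a normal subgroup of index~$p$ for each prime factor~$p$
of~$|G|$. Its normal subgroups of prime order are central. Finally,
$G' \subseteq \Phi(G)$, so any set that generates $G$ modulo~$G'$
generates~$G$.

\begin{lem}[cf.\ {\cite[Lem.~3.2]{KeatingWitte}}] \label{SquareFree}
Replacing $G$ with $G/\Phi(N)$ does not change $\quot{G}$, $G/L$, $m$, or~$n$,
and replaces $N$ with the group $N/\Phi(N)$, whose order is the product of the
distinct prime factors of~$|N|$. A voltage generates~$N$ if its image
generates $N/\Phi(N)$.
\end{lem}

\begin{proof}
The subgroup $\Phi(N)$ is the intersection of the subgroups of prime index in
the cyclic group~$N$. Hence it has the stated index and is normal in~$G$, and
no proper subgroup of~$N$ maps onto $N/\Phi(N)$. The rest is immediate from
the definitions.
\end{proof}

\begin{lem}[cf.\ {\cite[\S3.4]{GM}}] \label{Phi}
Assume $|N|$ is square-free, and define $\varphi \colon G \to N$ by
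\[ g a g^{-1} = a \, \varphi(g) . \]
Then:
\begin{enumerate}
\item $N$ is central in~$G$,
\item $\varphi$ is a surjective homomorphism that is trivial on~$L$, and
\item $|N|$ divides~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $N$ is a product of normal subgroups of~$G$ that have prime order.

(2) By (1), we have
$gh \, a \, (gh)^{-1} = g \, a\varphi(h) \, g^{-1} = a\,\varphi(g)\varphi(h)$,
so $\varphi$ is a homomorphism. Its values $\varphi(g) = [a,g^{-1}]$
generate~$N$, and its kernel contains both $a$ and~$N$.

(3) Since $a^n \in N$ is central, we have
$a^n = g a^n g^{-1} = a^n \varphi(g)^n$ for all~$g$. Choose $g$ so that
$\varphi(g)$ generates~$N$.
\end{proof}

\subsection{A fact about cyclic groups of square-free order}

\begin{lem} \label{Greedy}
Suppose
\begin{itemize}
\item $|N|$ is square-free, and $X$ is a generating set of~$N$,
\item $x \in X$, and $\langle x \rangle$ has odd index in~$N$, and
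\item $k$ is an integer with $2k \ge |N|$.
\end{itemize}
Then there exist $x_1,\ldots,x_{k-1} \in X$, not necessarily distinct, such
that $x^{-k} x_1 \cdots x_{k-1}$ generates~$N$.
\end{lem}

\begin{proof}
Consider the products $v = x^{-(t+1)} x_1 \cdots x_t$, with $t \ge 0$ and
$x_j \in X$, such that
\[ x \in \langle v \rangle \quad\text{and}\quad 2t < |v| . \]
One example is $v = x^{-1}$. Choose one whose order $q = |v|$ is as large as
possible.

Suppose $q < |N|$. Then $y^q \neq e$ for some $y \in X$. The order of~$y^q$
divides $|N|/q$, so it is odd and relatively prime to~$q$. Append $q$ copies
of~$y$ to the list $x_1,\ldots,x_t$. Since $x^q = e$, this changes $v$
to~$v y^q$, which generates $\langle v \rangle \times \langle y^q \rangle$,
and therefore has order at least $3q > 2(t+q)$. This contradicts the
maximality of~$q$.

So $v$ generates~$N$, and $2t < |N| \le 2k$. Let $x_j = x$ for $t < j < k$.
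\end{proof}

\section{The even case} \label{EvenSect}

\begin{prop} \label{Even}
If $|N|$ is square-free and $n$ is even, then $\Cay(\quot{G};S)$ has a
hamiltonian cycle whose voltage generates~$N$.
\end{prop}

\begin{proof}
Write $n = 2k$. By Lemma~\ref{Phi}, the elements
$\varphi(s_1),\ldots,\varphi(s_m)$ generate~$N$, and their product is
$\varphi(g_m) = e$. If $|N|$ is even, it follows that at least two of them lie
outside the subgroup of index~$2$. In this case, rotate the cycle
$(s_1,\ldots,s_m)$ so that $z = \varphi(s_m)$ is one of these, and let $x$ be
one with a smaller subscript. If $|N|$ is odd, let $z = \varphi(s_m)$ and
$x = \varphi(s_1)$. In both cases:
\begin{itemize}
\item $X = \{\varphi(s_1),\ldots,\varphi(s_{m-1})\}$ generates~$N$ and
contains~$x$,
\item $\langle x \rangle$ has odd index in~$N$, and
\item $x^k = z^k$, because the order of $xz^{-1}$ is odd and divides $n = 2k$.
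\end{itemize}

For $0 \le j < k$, let $D_j$ be the cycle
\[ (s_1,\ldots,s_{m-1},\ a,\ s_{m-1}^{-1},\ldots,s_1^{-1},\ a^{-1}) \]
that starts at~$\quot{a}^{2j}$. It goes up column~$2j$ and down column $2j+1$,
so these $k$ cycles partition~$\quot{G}$. The voltage of~$D_j$ is
\[ g_{m-1} \, a \, g_{m-1}^{-1} \, a^{-1} = \varphi(g_{m-1}) = z^{-1} . \]
Being central, this is unchanged by cyclic rotations of the labels.

We attach $D_1,\ldots,D_{k-1}$ to~$D_0$ in turn. To attach~$D_j$, choose any
$i$ with $1 \le i < m$. Between rows $i-1$ and~$i$, the cycle built so far has
an edge labelled~$s_i^{-1}$ in column $2j-1$ (since no edge of this column has
yet been removed), and $D_j$ has an edge labelled~$s_i$ in column~$2j$.
Replace the first of these edges with the following detour: step by~$a$,
follow all of~$D_j$ except the second edge, and step back by~$a^{-1}$. In the
voltage, this replaces a factor~$s_i^{-1}$ with
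\[ a \, (z^{-1} s_i^{-1}) \, a^{-1}
   = z^{-1} s_i^{-1} \, (s_i a s_i^{-1}) \, a^{-1}
   = s_i^{-1} \cdot z^{-1} \varphi(s_i) . \]
So the voltage is multiplied by the central element $z^{-1}\varphi(s_i)$.

Since $i$ can be chosen freely at each step, we obtain, for all
$x_1,\ldots,x_{k-1} \in X$, a hamiltonian cycle whose voltage is
\[ z^{-k} x_1 \cdots x_{k-1} = x^{-k} x_1 \cdots x_{k-1} . \]
We have $2k = n \ge |N|$, so one of these voltages generates~$N$, by
Lemma~\ref{Greedy}.
\end{proof}

\section{The odd case} \label{OddSect}

\begin{prop} \label{Odd}
Assume $|N|$ is square-free, and $m$ and~$n$ are odd and at least~$3$. Then
every element of~$N$ is the voltage of a hamiltonian cycle in
$\Cay(\quot{G};S)$, unless $m = n = |N| = 3$.
\end{prop}

\begin{proof}
Suppose $y_0,\ldots,y_{m-1}$ are integers with sum~$Y$, such that
\begin{equation} \label{Admissible}
1 \le y_i \le n-1 \ \text{ for all~$i$,}
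\qquad\text{and}\qquad
\quot{g_m a^Y} = \quot{e} .
\end{equation}
Extend $(s_i)$ and $(y_i)$ periodically, with period~$m$, so that
$g_{i+m} = g_m g_i$. Let
\[ u_i = \quot{g_i \, a^{y_0 + \cdots + y_{i-1}}} . \]
Since $\quot{a}$ is central, we have
$u_{i+1} = u_i \, \quot{a}^{y_i} \, \quot{s_{i+1}}$ and $u_{i+m} = u_i$.
Consider the walk
\[ C = ( a^{r_i}, s_{i+1} )_{i=0}^{2m-1},
   \qquad\text{where}\quad
   r_i = \begin{cases}
     y_i - 1 & \text{if $i$ is even,} \\
     y_i + 1 - n & \text{if $i$ is odd,}
   \end{cases} \]
starting at $u_0 \quot{a}$. Its $i$th block behaves as follows:
\begin{itemize}
\item If $i$ is even, it visits
$u_i \quot{a}, \, u_i \quot{a}^2, \ldots, u_i \quot{a}^{y_i}$, and then steps
to~$u_{i+1}$.
\item If $i$ is odd, it visits
$u_i = u_i \quot{a}^n, \, u_i \quot{a}^{n-1}, \ldots, u_i \quot{a}^{y_i+1}$,
and then steps to~$u_{i+1}\quot{a}$.
\end{itemize}
For $0 \le i < m$, the numbers $i$ and $i+m$ have opposite parity, so these
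two blocks together visit each vertex of row~$i$ exactly once. The walk ends
at $u_{2m}\quot{a} = u_0\quot{a}$. Hence $C$ is a hamiltonian cycle.

We have $r_i + r_{i+m} = 2y_i - n$. Also, Lemma~\ref{Phi} gives
$\varphi(g_{i+m}) = \varphi(g_i)$ and $\varphi(g_i)^n = e$. So the voltage
of~$C$ is
\begin{equation} \label{OddVoltage}
\left( \prod_{i=0}^{2m-1} g_i \, a^{r_i} g_i^{-1} \right) g_{2m}
 = a^{2Y - mn} \, g_m^2 \, \prod_{i=0}^{m-1} \varphi(g_i)^{2y_i} .
\end{equation}

It remains to choose the~$y_i$. Since $g_0,\ldots,g_{m-1}$ represent all of
the cosets of~$L$, there is a set $I \subseteq \{1,\ldots,m-1\}$ of
cardinality $|N|-1$, such that
\[ \{\, \varphi(g_i) \mid i \in I \,\} = N \smallsetminus \{e\} . \]
In addition to $1 \le y_i \le n-1$, impose the $|N|$ restrictions
\[ y_0 \ge 2 \qquad\text{and}\qquad y_i \le n-2 \ \text{ for $i \in I$.} \]
Then $Y$ can still take any of $m(n-2) - |N| + 1$ consecutive values. This is
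at least $n$ values, provided that
\[ (m-1)(n-2) > |N| . \]
The inequality holds if $(m,n) \neq (3,3)$, for then
$(m-1)(n-2) > n \ge |N|$. It also holds if $m = n = 3$, for then $|N| = 1$ by
assumption. Since $\quot{g_m} \in \langle \quot{a} \rangle$, the last
condition in \eqref{Admissible} only prescribes $Y$ modulo~$n$, so we can
satisfy it. Let $v$ be the voltage of the resulting cycle.

For any $i \in I$, we may now decrease $y_0$ by~$1$ and increase $y_i$ by~$1$.
This preserves both $Y$ and~\eqref{Admissible}. Since $\varphi(g_0) = e$, we
see from \eqref{OddVoltage} that the voltage becomes $v\,\varphi(g_i)^2$.
Thus $v x^2$ is a voltage for every $x \in N$. These are all of the elements
of~$N$, because $|N|$ divides the odd number~$n$.
\end{proof}

\section{The remaining groups of order $27$} \label{27Sect}

The case that is left is covered by \cite{Witte-pgrp}. We include a direct
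proof, so that Theorem~\ref{MainThm} does not depend on that result.

\begin{prop} \label{Order27}
If $m = n = 3$ and $N$ is a nontrivial $3$-group, then $|G| = 27$, and
$\Cay(G;S)$ has a hamiltonian cycle.
\end{prop}

\begin{proof}
Since $G$ is nonabelian and $N \subseteq \Phi(G)$, the group~$\quot{G}$ of
order~$9$ is not cyclic. So $\quot{G} \cong \integer_3 \times \integer_3$ and
$N = G'$. If $\quot{x}$ and~$\quot{y}$ generate~$\quot{G}$, then $x$ and~$y$
generate~$G$. Hence $[x,y]$ generates~$N$, because $\langle [x,y] \rangle$ is
normal and has abelian quotient.

Since $\Aut(N)$ is cyclic, $\quot{G}$ does not act faithfully on~$N$, so we
may choose such a pair with $x$ centralizing~$N$. Let $c = [x,y]$, and write
$y^{-1} c y = c^u$. Since $y^3 \in N$, we have $e = [x,y^3] = c^{1+u+u^2}$.
But $1 + u + u^2$ is never divisible by~$9$. Therefore $|N| = 3$, so $N$ is
central and $|G| = 27$.

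Choose $b \in S \smallsetminus L$. Then $(a,a,b,a,a,b,a,a,b)$ is a hamiltonian
cycle in $\Cay(\quot{G};S)$. By Lemma~\ref{FGL}, we may assume that its
voltage $(a^2b)^3$ is trivial. Since $a^3 \in N$, this implies
$(a^{-1}b)^3 = e$. So $K = \langle a^{-1}b \rangle$ has order~$3$, and
$K \cap N = \{e\}$. Note that $a$ and~$b$ lie in the same nontrivial coset of
the normal subgroup~$KN$ of index~$3$.

The conjugates $aba$ and~$baa$ of~$a^2b$ belong to~$KN$. They are not both
in~$K$, because $(aba)(baa)^{-1} = aba^{-1}b^{-1}$ generates~$N$. Let
$w = t_1 t_2 a$ be one that is not in~$K$, where $\{t_1,t_2\} = \{a,b\}$. Then
$w^3 = e$ and $KN = K \cup Kw \cup Kw^2$. Hence the nine elements $w^j$,
$w^j t_1$, $w^j t_1 t_2$, for $0 \le j \le 2$, represent the nine right cosets
of~$K$. They are the proper partial products of
\[ (t_1,t_2,a,\ t_1,t_2,a,\ t_1,t_2,b) , \]
and the full product is $w^3 a^{-1} b = a^{-1}b$, which generates~$K$. So
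Lemma~\ref{FGL} applies.
\end{proof}

\end{document}
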